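\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Maximal regularity with temporal weights: a short proof]
{A short proof of maximal regularity with temporal weights for
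inhomogeneous parabolic boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Meyries and Schnaubelt on maximal regularity in
$L_p$-spaces with power weights in time, for vector-valued parabolic problems with
inhomogeneous boundary conditions of static or of relaxation type. For the model problems
the weighted estimate is deduced from the unweighted one, by commuting the equation with $t$
and with integration in time. This step needs only causality and Hardy's inequality. It
replaces the analysis of the solution formulas by Fourier multipliers and functional calculus
in weighted spaces.
\end{abstract}

\maketitle

\section{Introduction}

Parabolic equations with nonlinear boundary conditions, and free boundary problems in
particular, are commonly solved by linearization. This requires optimal estimates for linear
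problems with inhomogeneous boundary data. Let $J=(0,T)$ be finite and let $\Omega\subset\R^n$
be a domain with compact smooth boundary $\Gamma$. We consider the static problem
\begin{equation}\label{stat}
\begin{aligned}
\partial_tu+\cA(t,x,D)u&=f &&\text{in }J\times\Omega,\\
\cB_j(t,x,D)u&=g_j &&\text{on }J\times\Gamma,\quad j=1,\dots,m,\\
u(0)&=u_0,
\end{aligned}
\end{equation}
and the problem of relaxation type
\begin{equation}\label{rel}
\begin{aligned}
\partial_tu+\cA(t,x,D)u&=f &&\text{in }J\times\Omega,\\
\partial_t\rho+\cB_0(t,x,D)u+\cC_0(t,x,D_\Gamma)\rho&=g_0 &&\text{on }J\times\Gamma,\\
\cB_j(t,x,D)u+\cC_j(t,x,D_\Gamma)\rho&=g_j &&\text{on }J\times\Gamma,\quad j=1,\dots,m,\\
u(0)=u_0,\qquad \rho(0)&=\rho_0.
\end{aligned}
\end{equation}
Their maximal $L_p$-regularity is due to Denk, Hieber \& Pr\"uss \cite{DHP07} and to Denk,
Pr\"uss \& Zacher \cite{DPZ08}. Meyries \& Schnaubelt \cite{MS12b} extended both results to
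the spaces
\[
L_{p,\mu}(J;X)=\{v:\ t^{1-\mu}v\in L_p(J;X)\},\qquad p\in(1,\infty),\quad \mu\in(1/p,1],
\]
which admit much rougher initial values; see also \cite{Mey10}. The static problem is further
treated in Chapter~6 of \cite{PS16}, and with mixed norms and spatial weights in \cite{Lin20}.

To our knowledge, all existing proofs go back to a representation of the solution on the
half-space and estimate it anew in the weighted norms. In \cite{MS12b} this is done with the
$\mathcal R$-bounds for the symbols from \cite{DHP07,DPZ08}, a weighted operator-valued
multiplier theorem, joint and operator-valued functional calculi, and the inversion of a
boundary symbol whose form depends on a Newton polygon.

We show that one never has to look at the solution formula. Write either problem, with zero
initial values, as $LU=G$. Here $U=(u,\rho)$ and $L=P\partial_t+M$, where
$P(u,\rho)=(u,\rho,0,\dots,0)$ and $M$ contains the spatial derivatives. Suppose that $M$ does
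not depend on $t$ and that the unweighted estimate is known. It then holds on each interval
$(0,\tau)$, and averaging over $\tau$ gives the estimate with the \emph{decreasing} weight
$t^{-\mu}$. The weight we want is $t^{-\mu}\cdot t$. With $V(t)=\int_0^tU$ we have
\begin{equation}\label{idea}
LV=\int_0^tG,\qquad L(tU)=tG+P\partial_tV.
\end{equation}
Since $\mu>1/p$, Hardy's inequality bounds $t^{-\mu}\int_0^tG$ by $t^{1-\mu}G$. The first
equation thus controls $t^{-\mu}P\partial_tV$, and then the second one controls $t^{1-\mu}U$.
The argument is the same for \eqref{stat} and \eqref{rel}, and for all Newton polygons.

The closest earlier result is that of Pr\"uss \& Simonett \cite{PS04}, who passed from
$\mu=1$ to $\mu<1$ for the abstract equation $u'+Au=f$. They estimate the commutator of the
weight with the kernel $Ae^{-tA}$, in the manner of Stein \cite{St57}. Kernel bounds also give
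decreasing weights for this equation, see \cite{AA11,CK18}. In \eqref{idea} no kernel is
needed, which is why boundary data cause no difficulty. Multiplying a solution by a power of
$t$ is a familiar way to obtain time-weighted estimates, for instance in fluid dynamics
\cite{MPS25}. We have not found its combination with the equation for $V$ in the literature.
The passage from the model problems to a domain follows the standard scheme of
\cite{DHP03,DPZ08,Mey10}.

In Section~2 we state the two theorems of \cite{MS12b} and the properties of the function
spaces that we take from the literature. The only result on differential equations that we
quote is the unweighted theorem for constant coefficient model problems,
Theorem~\ref{unweighted}, on whose proof \cite{MS12b} also builds. No result of \cite{MS12b} is
used. Section~3 contains the argument \eqref{idea}. In Section~4 we carry out the localization
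and treat the initial values.

\medskip
\textbf{Notations.} We write $a\lesssim b$ if $a\le Cb$ with a generic constant $C$, and
$a\sim b$ if also $b\lesssim a$. The space of bounded linear operators is $\cB(X,Y)$. We put
$D=-\mathrm i\nabla$, $\C_+=\{\operatorname{Re}z>0\}$ and $\partial_t^{-1}v(t)=\int_0^tv(s)\D s$.

\section{The setting and the theorems}

Let $E$ and $F$ be Banach spaces of class $\mathcal{HT}$ (UMD spaces), and put $E_0=F$ and
$E_j=E$ for $j\ge1$. The operators are
\[
\cA=\sum_{|\alpha|\le2m}a_\alpha D^\alpha,\qquad
\cB_j=\sum_{|\beta|\le m_j}b_{j\beta}\,\tr_\Omega D^\beta,\qquad
\cC_j=\sum_{|\gamma|\le k_j}c_{j\gamma}D^\gamma,
\]
where the last formula holds in each system of local coordinates of $\Gamma$. The coefficients
depend on $(t,x)$ and take values in $\cB(E)$, $\cB(E,E_j)$ and $\cB(F,E_j)$, respectively.
We assume that $\cB_j\ne0$ and $0\le m_j<2m$, and that $\wt\cJ=\{j:\cC_j\neq0\}$ is not empty.
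We set
\[
\kappa_*=1-\mu+\frac1p,\qquad \kappa_j=1-\frac{m_j}{2m}-\frac1{2mp}\in(0,1),\qquad
l_j=k_j-m_j+m_0,\qquad l=\max_{j\in\wt\cJ}l_j.
\]

The space $W^k_{p,\mu}(J;X)$ consists of the functions whose derivatives up to order $k$ lie in
$L_{p,\mu}(J;X)$. In its subspace ${}_0W^k_{p,\mu}(J;X)$, those of order less than $k$ vanish at
$t=0$. For noninteger $s$, the spaces $W^s_{p,\mu}$ and ${}_0W^s_{p,\mu}$ are obtained by real
interpolation $(\cdot,\cdot)_{s-[s],p}$ between the neighboring integers. The index $\mu=1$ is
omitted here. The spaces for solutions and right-hand sides are
\begin{align*}
\E_{u,\mu}&=W^1_{p,\mu}(J;L_p(\Omega;E))\cap L_{p,\mu}(J;W^{2m}_p(\Omega;E)),\qquad
\E_{0,\mu}=L_{p,\mu}(J;L_p(\Omega;E)),\\
\F_{j,\mu}(X)&=W^{\kappa_j}_{p,\mu}(J;L_p(\Gamma;X))\cap L_{p,\mu}(J;W_p^{2m\kappa_j}(\Gamma;X)),
\qquad \F_{j,\mu}=\F_{j,\mu}(E_j),\\
\E_{\rho,\mu}&=W^{1+\kappa_0}_{p,\mu}(J;L_p(\Gamma;F))\cap W^1_{p,\mu}(J;W_p^{2m\kappa_0}(\Gamma;F))\\
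&\qquad\cap L_{p,\mu}(J;W_p^{l+2m\kappa_0}(\Gamma;F))\cap
\bigcap\nolimits_{j\in\wt\cJ}W^{\kappa_j}_{p,\mu}(J;W^{k_j}_p(\Gamma;F)).
\end{align*}
The first two spaces in $\E_{\rho,\mu}$ express that $\rho,\partial_t\rho\in\F_{0,\mu}$. Since
$k_j+2m\kappa_j=l_j+2m\kappa_0$, the others say that $D^\gamma\rho\in\F_{j,\mu}(F)$ for
$|\gamma|\le k_j$. We abbreviate
\[
\E_\mu=\E_{u,\mu}\times\E_{\rho,\mu},\qquad
\F_\mu=\E_{0,\mu}\times\F_{0,\mu}\times\dots\times\F_{m,\mu}.
\]
A left subscript $0$ means that each $W^s_{p,\mu}$ is replaced by ${}_0W^s_{p,\mu}$. For
\eqref{stat}, everything that involves $\rho$ or the equation with $j=0$ is to be deleted, here
and below. The initial values lie in
\[
X_{u,\mu}=B_{p,p}^{2m(\mu-1/p)}(\Omega;E),\qquad X_{\rho,\mu}=\{\rho(0):\rho\in\E_{\rho,\mu}\}.
\]
If $\kappa_0>\kappa_*$, we also need
$X_{\partial_t\rho,\mu}=\{\partial_t\rho(0):\rho\in\E_{\rho,\mu}\}$. The last two spaces carry
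the quotient norms for a fixed interval. They are Besov spaces by Theorem~4.2 of \cite{MS12a},
but we only use their definition.

The \emph{Newton polygon} is the convex hull of $(0,0)$, $(0,1+\kappa_0)$, $(2m\kappa_0,1)$,
$(l+2m\kappa_0,0)$ and the points $(k_j,\kappa_j)$, $j\in\wt\cJ$. Its edges off the axes form the
\emph{leading part}. Let $\cJ$ be the set of $j\in\wt\cJ$ such that $l_j=l$ or $(k_j,\kappa_j)$
lies on the leading part. If $l>2m$, we list the vertices of the leading part as
$Q_0,\dots,Q_{\bar q+1}$, beginning with $Q_0=(k_{-1},\kappa_{-1}):=(0,1+\kappa_0)$. Then
$\cJ_{2q}$ and $\cJ_{2q+1}$ consist of those $j\in\cJ\cup\{-1\}$ for which $(k_j,\kappa_j)$
equals $Q_q$ or lies on $[Q_q,Q_{q+1}]$, respectively.

The coefficients are subject to the following conditions.
\begin{itemize}
\item[\textbf{(SD)}] If $|\alpha|=2m$, then $a_\alpha$ is bounded and uniformly continuous on
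$\ol J\times\ol\Omega$. For unbounded $\Omega$ it has a limit $a_\alpha(t,\infty)$ as
$|x|\to\infty$, uniformly in $t$. If $|\alpha|<2m$, then either $a_\alpha\in L_\infty$, or
$a_\alpha\in L_{p,\mu}(J;L_p(\Omega;\cB(E)))$ and $2m(\mu-1/p)>2m-1+n/p$.
\item[\textbf{(SB)}] Either $b_{j\beta}\in C^{\tau_j,2m\tau_j}(\ol J\times\Gamma;\cB(E,E_j))$
for some $\tau_j>\kappa_j$, or $b_{j\beta}\in\F_{j,\mu}(\cB(E,E_j))$ and
$\kappa_j>\kappa_*+\frac{n-1}{2mp}$.
\item[\textbf{(SC)}] The same alternative holds for each $c_{j\gamma}$ in all local coordinates.
\end{itemize}

The subscript $\sharp$ marks principal parts, with the convention that $\cC_{j\sharp}=0$ for
$j\notin\cJ$. A chart is \emph{associated} to $x\in\Gamma$ if it sends $x$ to $0$, maps $\Omega$
and $\Gamma$ locally to $\R^n_+$ and $\R^{n-1}$, and has an orthogonal derivative at $x$. We fix
$t\in\ol J$ and $x\in\Gamma$ and freeze the coefficients at $(t,x)$ in such a chart. For
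$K\subset\{-1,0,\dots,m\}$ we say that $S_K(\lambda,\xi;\lambda',\xi')$ holds if the system
\begin{align*}
(\lambda+\cA_\sharp(\xi,D_y))v(y)&=0,\qquad y>0,\\
\cB_{j\sharp}(\xi,D_y)v|_{y=0}+\big(\delta_{j0}1_K(-1)\lambda'+1_K(j)\,\cC_{j\sharp}(\xi')\big)\sigma
&=h_j,\qquad j=0,\dots,m,
\end{align*}
has exactly one solution $(v,\sigma)\in C_0([0,\infty);E)\times F$ for all $h_j\in E_j$. In the
Lopatinskii-Shapiro conditions below, $t$ and $x$ are arbitrary, $\lambda\in\ol{\C_+}$,
$\xi\in\R^{n-1}$ and $K_0=\cJ\cup\{-1\}$.
\begin{itemize}
\item[\textbf{(E)}] The spectrum of $\cA_\sharp(t,x,\zeta)$ lies in $\C_+$ for all $t\in\ol J$,
all unit vectors $\zeta\in\R^n$ and all $x\in\ol\Omega$, including $x=\infty$ if $\Omega$ is
unbounded.
\item[\textbf{(LS$_{\rm stat}$)}] If $(\lambda,\xi)\ne0$, the problem
$(\lambda+\cA_\sharp(\xi,D_y))v=0$, $\cB_{j\sharp}(\xi,D_y)v|_{y=0}=h_j$, $j=1,\dots,m$, has
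exactly one solution in $C_0([0,\infty);E)$ for all $h_j\in E$.
\item[\textbf{(LS$_{\rm rel}$)}] $S_{K_0}(\lambda,\xi;\lambda,\xi)$ holds if $(\lambda,\xi)\neq0$.
\item[\textbf{(LS$_\infty^-$)}] (LS$_{\rm stat}$) is true, and $S_{K_0}(0,\xi;\lambda,\xi)$ holds
if $|\xi|=1$.
\item[\textbf{(LS$_\infty^+$)}] $S_{\cJ_{2\bar q+1}}(\lambda,\xi;\lambda,\xi)$ holds if $\xi\ne0$,
and $S_{\cJ_q}(\lambda,0;\lambda,\xi)$ holds if $\lambda\ne0$, $|\xi|=1$ and $1\le q\le2\bar q$.
\end{itemize}

The data space $\cD$ consists of all $G=(f,g_0,\dots,g_m)\in\F_\mu$ and
$U_0=(u_0,\rho_0)\in X_{u,\mu}\times X_{\rho,\mu}$ with
\begin{equation}\label{comp}
\begin{aligned}
\cB_j(0,\cdot,D)u_0+\cC_j(0,\cdot,D_\Gamma)\rho_0&=g_j(0)
&&\text{if }j\ge1\text{ and }\kappa_j>\kappa_*,\\
\rho_1:=g_0(0)-\cB_0(0,\cdot,D)u_0-\cC_0(0,\cdot,D_\Gamma)\rho_0&\in X_{\partial_t\rho,\mu}
&&\text{if }\kappa_0>\kappa_*.
\end{aligned}
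\end{equation}
Its norm is the sum of the norms of $G$, $U_0$ and, if it is defined, $\rho_1$. (The last term
is not displayed in \cite{MS12b}. Since $\rho_1=\partial_t\rho(0)$ for a solution, it can be
dropped from the estimates exactly when it is dominated by the other two.) The subspace $\cD^0$
consists of the data with $g_j(0)=0$ whenever $\kappa_j>\kappa_*$, and there $G$ is measured in
${}_0\F_\mu$. We can now state the results of \cite{MS12b}.

\begin{thm}\label{thmstat}
Let $p\in(1,\infty)$ and $\mu\in(1/p,1]$. Assume \emph{(E)}, \emph{(LS$_{\rm stat}$)},
\emph{(SD)}, \emph{(SB)} and $\kappa_j\ne\kappa_*$ for $j=1,\dots,m$. Then \eqref{stat} has a
unique solution $u\in\E_{u,\mu}$ if and only if the data belong to $\cD$, and the solution
operator is bounded on $\cD$. If the assumptions hold on $(0,T_0)$, its norm on $\cD^0$ is
bounded uniformly in $T\in(0,T_0]$.
\end{thm}

\begin{thm}\label{thmrel}
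Let $p\in(1,\infty)$ and $\mu\in(1/p,1]$. Assume \emph{(E)}, \emph{(LS$_{\rm rel}$)},
\emph{(SD)}, \emph{(SB)}, \emph{(SC)} and $\kappa_j\ne\kappa_*$ for $j=0,\dots,m$. Assume also
\emph{(LS$_\infty^-$)} if $l<2m$ and \emph{(LS$_\infty^+$)} if $l>2m$. Then \eqref{rel} has a
unique solution $(u,\rho)\in\E_{u,\mu}\times\E_{\rho,\mu}$ if and only if the data belong to
$\cD$, and the solution operator is bounded on $\cD$. If the assumptions hold on $(0,T_0)$, its
norm on $\cD^0$ is bounded uniformly in $T\in(0,T_0]$.
\end{thm}

We use the following facts on the function spaces, which also hold for $\Omega=\R^n$ and
$\Omega=\R^n_+$. Numbers refer to \cite{MS12a}. For $\kappa\in(0,1)$ and $\omega\in\R$ we put
\[
[v]_{\kappa,\omega}^p=\int_0^T\!\!\int_0^t\min\{s^\omega,t^\omega\}^p\,
\frac{|v(t)-v(s)|_X^p}{(t-s)^{1+\kappa p}}\D s\D t.
\]
\begin{itemize}
\item[\textbf{(F1)}] For $s\in[0,2]$, multiplication by $t^{1-\mu}$ is an isomorphism from
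${}_0W^s_{p,\mu}(J;X)$ onto ${}_0W^s_p(J;X)$. There is a common extension operator from these
spaces to ${}_0W^s_{p,\mu}(\R_+;X)$. The norms are uniform for bounded $T$ (Lemmas~2.3 and~2.5).
\item[\textbf{(F2)}] For $\kappa\in(0,1)$, the norm of $W^\kappa_{p,\mu}(J;X)$ is equivalent to
$|v|_{L_{p,\mu}}+[v]_{\kappa,1-\mu}$. If $\kappa<\kappa_*$, this space equals
${}_0W^\kappa_{p,\mu}(J;X)$. If $\kappa>\kappa_*$, it embeds into $C(\ol J;X)$, and
${}_0W^\kappa_{p,\mu}(J;X)$ is its closed subspace given by $v(0)=0$ (formula (2.6) and
Proposition~2.10).
\item[\textbf{(F3)}] We have $\E_{u,\mu}\hra C(\ol J;X_{u,\mu})$, and the trace at $t=0$ maps onto
$X_{u,\mu}$. If $\kappa_j>\kappa_*$, then
$\F_{j,\mu}(X)\hra C(\ol J;B_{p,p}^{2m(\kappa_j-\kappa_*)}(\Gamma;X))$ (Theorem~4.2; for arbitrary
Banach spaces $X$ see Theorem~1.1 of \cite{ALV23}).
\item[\textbf{(F4)}] Let $|\beta|<2m$ and $\kappa=1-\frac{|\beta|}{2m}-\frac1{2mp}$. Then
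$\tr_\Omega D^\beta$ is bounded from $\E_{u,\mu}$ to
$W^\kappa_{p,\mu}(J;L_p(\Gamma;E))\cap L_{p,\mu}(J;W_p^{2m\kappa}(\Gamma;E))$, and also between the
spaces with subscript $0$ (Lemma~3.4 and Section~4).
\item[\textbf{(F5)}] If $(r,s)$ lies in the interior of the Newton polygon, then
${}_0\E_{\rho,\mu}\hra{}_0W^s_{p,\mu}(J;W^r_p(\Gamma;F))$ (Proposition~3.2).
\end{itemize}
By (F1), the constants in (F3)--(F5) are uniform for bounded $T$ on the spaces with subscript
$0$. If all $\kappa_j$ differ from $\kappa_*$, then (F2) gives
\begin{equation}\label{zero}
\begin{aligned}
{}_0\F_\mu&=\{G\in\F_\mu:\ g_j(0)=0\text{ whenever }\kappa_j>\kappa_*\},\\
{}_0\E_\mu&=\{U\in\E_\mu:\ U(0)=0,\text{ and }\partial_t\rho(0)=0\text{ if }\kappa_0>\kappa_*\}.
\end{aligned}
\end{equation}

\section{The model problems}

As in the introduction, we write the differential equations in \eqref{stat} or \eqref{rel} as
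$LU=G$ with $L=P\partial_t+M$. We call $L$ a \emph{model operator} if it has constant
coefficients, equals its principal part, satisfies (E), and one of the following holds. Either
$\Omega=\R^n$ and there are no boundary equations, or $\Omega=\R^n_+$ and the Lopatinskii-Shapiro
conditions of Theorem~\ref{thmstat} or~\ref{thmrel} are valid. We abbreviate $\E={}_0\E_1$ and
$\F={}_0\F_1$, and indicate the time interval where necessary.

\begin{thm}[Denk, Hieber, Pr\"uss; Denk, Pr\"uss, Zacher]\label{unweighted}
Every model operator is an isomorphism from $\E(0,1)$ onto $\F(0,1)$.
\end{thm}

See Section~4 of \cite{DHP07} for the full space and the static problem, and Section~4 of
\cite{DPZ08} for the relaxation problem. A shift of $\partial_t$ by a constant is removed on
$(0,1)$ by an exponential factor. The data belong to the interpolation spaces
${}_0W_p^{\kappa_j}$, so no compatibility condition arises and $\kappa_j=1/p$ is allowed.

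For $\omega\in\R$ and a space $\X$ of functions on $J$, let $\X^\omega=\{v:t^\omega v\in\X\}$ with
the norm $|t^\omega v|_\X$. By (F1),
\begin{equation}\label{conj}
{}_0\E_\mu=\E^{1-\mu},\qquad{}_0\F_\mu=\F^{1-\mu}.
\end{equation}
All constants in this section are uniform for bounded $T$. We need two elementary lemmas on
these spaces.

\begin{lem}\label{norm}
For $\kappa\in(0,1)$ and $\omega\in\R$ we have
$|t^\omega v|_{{}_0W^\kappa_p(J;X)}\sim|t^{\omega-\kappa}v|_{L_p(J;X)}+[v]_{\kappa,\omega}$.
\end{lem}

\begin{proof}
The right shifts form a contraction semigroup on $L_p(J;X)$ whose generator has the domain
${}_0W^1_p(J;X)$. Extending $v$ by zero to $t<0$, we get from Section~1.13.2 of \cite{Tri94}
\begin{equation}\label{shift}
|v|^p_{{}_0W^\kappa_p(J;X)}\sim|v|_{L_p}^p+
\int_{-\infty}^T\int_{-\infty}^t\frac{|v(t)-v(s)|^p}{(t-s)^{1+\kappa p}}\D s\D t.
\end{equation}
The part with $s<0$ equals $(\kappa p)^{-1}|t^{-\kappa}v|_{L_p}^p$, which settles $\omega=0$. In
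general, for $0<s<t$ the difference
\[
t^\omega v(t)-s^\omega v(s)-\min\{s^\omega,t^\omega\}(v(t)-v(s))
\]
equals $(t^\omega-s^\omega)v(t)$ if $\omega\ge0$, and $(t^\omega-s^\omega)v(s)$ if $\omega<0$. In
these two cases we have, respectively,
\[
\int_0^t\frac{|t^\omega-s^\omega|^p}{(t-s)^{1+\kappa p}}\D s=Ct^{(\omega-\kappa)p},\qquad
\int_s^\infty\frac{|t^\omega-s^\omega|^p}{(t-s)^{1+\kappa p}}\D t=Cs^{(\omega-\kappa)p}
\]
with finite constants. Hence $[t^\omega v]_{\kappa,0}$ and $[v]_{\kappa,\omega}$ differ by at most
$C|t^{\omega-\kappa}v|_{L_p}$.
\end{proof}

\begin{lem}\label{hardy}
Let $\X\in\{\E,\F\}$ and $\omega<1-1/p$.
\begin{itemize}
\item[(a)] The operator $\partial_t^{-1}:\X^\omega\to\X^{\omega-1}$ is bounded.
\item[(b)] The operators $t^{-1}P$ and $P\partial_t$ are bounded from $\E^\omega$ to $\F^\omega$.
\item[(c)] If $\omega<0$, then each $v\in\X^\omega$ belongs to $\X$, and
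\[
|v|_{\X^\omega}^p\sim\int_0^\infty|v|^p_{\X(0,\min\{\tau,T\})}\,\tau^{\omega p-1}\D\tau.
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) This is Hardy's inequality. For $w=t^\omega v$ we have
$t^{\omega-1}\partial_t^{-1}v=\int_0^1\theta^{-\omega}w(\theta t)\D\theta$. The dilation
$w\mapsto w(\theta\,\cdot)$ has norm at most $\theta^{-1/p}$ on ${}_0W^k_p(J;X)$, $k=0,1,2$, and
$\theta^{-\omega-1/p}$ is integrable on $(0,1)$. Interpolation gives the bound on each of the
spaces that make up $\X$.

(b) Let $W=t^\omega U\in\E$. By the definition of $\E$ we have $|P\partial_tW|_\F\lesssim|W|_\E$.
Since $PW=\partial_t^{-1}P\partial_tW$, part (a) yields $|t^{-1}PW|_\F\lesssim|W|_\E$. It remains to
use
\begin{equation}\label{leibniz}
t^\omega P\partial_tU=P\partial_tW-\omega t^{-1}PW.
\end{equation}

(c) The space $\F$ is made up of spaces $L_p(J;X)$ and ${}_0W^\kappa_p(J;X)$ with $\kappa<1$. For
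$\omega\le0$ the weight in $[v]_{\kappa,\omega}$ is taken at the later time $t$. By
Lemma~\ref{norm}, there is thus a function $d\ge0$, depending only on $v$, such that
\begin{equation}\label{density}
|v|^p_{\X(0,\tau)}\sim\int_0^\tau d(t)\D t\quad(\tau\le T),\qquad
|v|^p_{\X^\omega}\sim\int_0^Tt^{\omega p}d(t)\D t
\end{equation}
for $\X=\F$. Next, $|W|_\E\sim|W|_\Y+|P\partial_tW|_\F$, where $\Y$ is made up of those spaces in
$\E$ whose order in time is less than one. From (b), \eqref{leibniz} and the bound
$|PU|_{\F^{\omega-1}}\lesssim|P\partial_tU|_{\F^\omega}$ given by (a), we obtain
$|U|_{\E^\omega}\sim|U|_{\Y^\omega}+|P\partial_tU|_{\F^\omega}$. So \eqref{density} also holds for
$\X=\E$. Now apply Fubini's theorem.
\end{proof}

We come to the main step. Of Theorem~\ref{unweighted} it uses only the statement.

\begin{prop}\label{model}
Let $\mu\in(1/p,1]$ and $T\le1$. Every model operator $L$ is an isomorphism from ${}_0\E_\mu$ onto
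${}_0\F_\mu$, and the norm of $L^{-1}$ is bounded uniformly in $T$.
\end{prop}

\begin{proof}
\textbf{(I)} Let $\tau\le1$ and $V\in\E(0,\tau)$. We translate $V$ to $(1-\tau,1)$ and extend it by
zero to $(0,1)$. This operation commutes with $L$, and by \eqref{shift} it preserves the norms of
$\E$ and $\F$ up to constants. Theorem~\ref{unweighted} therefore gives
$|V|_{\E(0,\tau)}\lesssim|LV|_{\F(0,\tau)}$, uniformly in $\tau$. We insert this into
Lemma~\ref{hardy}(c) and obtain
\begin{equation}\label{decr}
|V|_{\E^{-\mu}}\lesssim|LV|_{\F^{-\mu}},\qquad V\in\E^{-\mu}.
\end{equation}

\textbf{(II)} Let $U\in\E^{1-\mu}$ and $G=LU$. Then $tU$ belongs to $\E^{-\mu}$. So does
$V=\partial_t^{-1}U$, by Lemma~\ref{hardy}(a), because $1-\mu<1-1/p$. Since $U(0)=0$ and $M$ does
not depend on $t$,
\[
LV=\partial_t^{-1}G,\qquad L(tU)=tG+P\partial_tV.
\]
Applying \eqref{decr} to $V$, together with Lemma~\ref{hardy}(a) and (b), we find
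\[
|P\partial_tV|_{\F^{-\mu}}\lesssim|V|_{\E^{-\mu}}\lesssim|\partial_t^{-1}G|_{\F^{-\mu}}
\lesssim|G|_{\F^{1-\mu}}.
\]
Applying \eqref{decr} to $tU$, we conclude that
\begin{equation}\label{apriori}
|U|_{\E^{1-\mu}}=|tU|_{\E^{-\mu}}\lesssim|tG|_{\F^{-\mu}}+|P\partial_tV|_{\F^{-\mu}}
\lesssim|G|_{\F^{1-\mu}}.
\end{equation}

\textbf{(III)} By Lemma~\ref{hardy}(b), the operators
\[
t^{1-\mu}L\,t^{\mu-1}=L-(1-\mu)t^{-1}P\in\cB(\E,\F)
\]
depend continuously on $\mu\in(1/p,1]$. Each of them is bounded from below by \eqref{apriori}.
The one with $\mu=1$ is surjective, as one sees by extending the data to $(0,1)$ with (F1). By the
method of continuity, all of them are surjective. In view of \eqref{conj}, this is the assertion.
\end{proof}

\section{The problem on a domain}

We now assume the hypotheses of Theorem~\ref{thmstat} or~\ref{thmrel}. Fix $t_0\in\ol J$, and let
$I\subset J$ be an open interval of length $\delta\le1$ with $t_0\in\ol I$. We write $o(1)$ for
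quantities that tend to zero as $\delta\to0$. If $t_0=0$, then $I=(0,\delta)$. If $t_0>0$, the
spaces over $I$ are defined by translation and are understood with $\mu=1$; note that (SD), (SB)
and (SC) hold with $\mu=1$ away from $t=0$. In both cases we may write $I=(0,\delta)$ in the
estimates.

\begin{lem}\label{mult}
Let $b$ be a coefficient with index $j$ as in \emph{(SB)} or \emph{(SC)}, defined on $\Gamma$ or
compactly supported in $\R^{n-1}$. Then $b$ is continuous, and it acts boundedly on the spaces
$\F_{j,\mu}$ and ${}_0\F_{j,\mu}$ over $J$. On ${}_0\F_{j,\mu}$ over $I$ its norm is at most
$C|b(t_0)|_\infty+o(1)$, where $C$ does not depend on $b$.
\end{lem}

\begin{proof}
Put $\kappa=\kappa_j$ and $r=2m\kappa$. Under the second alternative, (F3) and Sobolev's embedding
show that $\F_{j,\mu}(X)$ embeds into the bounded continuous functions. So $b$ is continuous in
either case. For functions of $x$ and $r'>r$ we have the product estimate
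\[
|bg|_{W^r_p}\lesssim|b|_\infty|g|_{W^r_p}+
\min\big\{|b|_{C^{r'}}|g|_{L_p},\ |b|_{W^r_p}|g|_\infty\big\}.
\]
Indeed, take Littlewood-Paley blocks $\Delta_k$ with partial sums $S_k$ in local coordinates, and
write $bg=\sum_kh_k$ with $h_k=(S_kb)\Delta_kg+(\Delta_kb)S_{k-1}g$. The spectrum of $h_k$ lies in
a ball of radius $C2^k$. As $r>0$ is not an integer, $|bg|_{W^r_p}$ is bounded by the
$\ell_p$-norm of $(2^{kr}|h_k|_{L_p})_k$, and H\"older's inequality gives the estimate.

In the time variable we use the norms from (F2) and Lemma~\ref{norm}, and the identity
\[
b(t)g(t)-b(s)g(s)=b(t)(g(t)-g(s))+(b(t)-b(s))g(s).
\]
For each of the three norms $|\cdot|$ in the statement, we obtain
$|bg|\le C|b|_\infty|g|+R$. Under the two alternatives, respectively,
\[
R=C_b\,|g|_{L_{p,\mu}(L_p)},\qquad
R=C\big([b]_{\kappa,1-\mu}+|b|_{L_{p,\mu}(W^r_p)}\big)|g|_\infty,
\]
where $[b]_{\kappa,1-\mu}$ is formed with the norm of $L_p$ in space. This proves boundedness. Over
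$I$ we have $|b|_\infty=|b(t_0)|_\infty+o(1)$, $|g|_{L_{p,\mu}(L_p)}\lesssim\delta^\kappa|g|$ and,
under the second alternative, $|g|_\infty\lesssim|g|$. The two integrals involving $b$ are $o(1)$
by dominated convergence.
\end{proof}

\begin{lem}\label{lower}
Over $I$, the following operators have norm $o(1)$:
\begin{itemize}
\item[(a)] $a_\alpha D^\alpha:{}_0\E_{u,\mu}\to\E_{0,\mu}$ for $|\alpha|<2m$ and $a_\alpha$ as in
\emph{(SD)};
\item[(b)] $\tr_\Omega D^\beta:{}_0\E_{u,\mu}\to{}_0\F_{j,\mu}(E)$ for $|\beta|<m_j$;
\item[(c)] $D^\gamma:{}_0\E_{\rho,\mu}\to{}_0\F_{j,\mu}(F)$ for $|\gamma|<k_j$, and for
$|\gamma|=k_j$ if $j\notin\cJ$.
\end{itemize}
\end{lem}

\begin{proof}
Let $0\le s<s'<1$ and $0\le r<r'$. The interpolation inequality
$|\cdot|_{W^r_p}\le\eps|\cdot|_{W^{r'}_p}+C_\eps|\cdot|_{L_p}$ and Lemma~\ref{norm} yield
\begin{equation}\label{ehrling}
|v|_{{}_0W^s_{p,\mu}(I;W^r_p)}\lesssim\eps|v|_{{}_0W^s_{p,\mu}(I;W^{r'}_p)}
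+C_\eps\delta^{s'-s}|v|_{{}_0W^{s'}_{p,\mu}(I;L_p)},
\end{equation}
where the first term is absent if $r=0$. For $v=u$ and $v=\rho$ the last norm is controlled for
every $s'<1$.

(a) For bounded $a_\alpha$, take $(s,r,r')=(0,|\alpha|,2m)$. Otherwise (F3) and Sobolev's embedding
give $|D^\alpha u|_\infty\lesssim|u|_{{}_0\E_{u,\mu}}$, and the norm of $a_\alpha$ in
$L_{p,\mu}(I;L_p)$ is $o(1)$.

(b) Apply \eqref{ehrling} to $v=\tr_\Omega D^\beta u$ with $(s,r)=(\kappa_j,0)$ and
$(s,r)=(0,2m\kappa_j)$. Here $s'$ is the exponent $\kappa>\kappa_j$ from (F4), and $r'=2ms'$.

(c) Apply \eqref{ehrling} to $\rho$ with $(s,r)=(\kappa_j,|\gamma|)$ and
$(s,r)=(0,|\gamma|+2m\kappa_j)$. If $|\gamma|<k_j$, we take $r'=k_j$ and $r'=k_j+2m\kappa_j$,
respectively. If $j\notin\cJ$, then $(k_j,\kappa_j)$ is not on the leading part, so (F5) provides
some $r'>k_j$ for the first pair. Moreover $l_j<l$, so that $r'=l+2m\kappa_0$ serves for the second.
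\end{proof}

By (SD), (F3), (F4), Lemma~\ref{mult} and the definition of $\E_{\rho,\mu}$, the operator $L$ is
bounded from $\E_\mu$ to $\F_\mu$ and from ${}_0\E_\mu$ to ${}_0\F_\mu$.

\begin{prop}\label{domain}
The operator $L:{}_0\E_\mu\to{}_0\F_\mu$ is an isomorphism over $J$.
\end{prop}

\begin{proof}
\textbf{(I)} We first work over $I$. Let $x\in\ol\Omega$, or $x=\infty$ if $\Omega$ is unbounded.
Freezing the principal part of $L$ at $(t_0,x)$ gives a model operator $L_x$. If $x\in\Gamma$, we do
this in an associated chart, which we suppress in the notation. Let $\chi_x$ be a smooth function
with values in $[0,1]$ which equals one near $x$ and is supported in a small neighborhood of $x$.
On the model domain we set
\[
\wt L_x=L_x+\chi_x(L-L_x).
\]
The coefficients in the principal part of $\chi_x(L-L_x)$ are finite sums of functions
$\chi_x\cdot(b-b(t_0,x))$, where $b$ is a smooth multiple of a top order coefficient of $L$. At
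$t=t_0$ they are uniformly small if the support of $\chi_x$ is small. All other terms are covered
by Lemma~\ref{lower}, combined with Lemma~\ref{mult}. Given $\eps>0$, we can thus fix $\chi_x$ such
that $\|\wt L_x-L_x\|\le\eps+o(1)$. By Proposition~\ref{model} and the Neumann series, we may
therefore assume that $\wt L_x$ is invertible for small $\delta$, with uniformly bounded inverse.

\textbf{(II)} By compactness, $\ol\Omega$ is covered by the interiors $O_i$ of finitely many sets
$\{\chi_{x_i}=1\}$. Choose smooth functions $\psi_i$ supported in $O_i$, constant near infinity,
with $\sum_i\psi_i^2=1$ on $\ol\Omega$. They do not depend on $\delta$. Put
$R=\sum_i\psi_i\wt L_{x_i}^{-1}\psi_i$. Since $L=\wt L_{x_i}$ on $O_i$, we have
\[
LR=1+\sum_i[L,\psi_i]\wt L_{x_i}^{-1}\psi_i,\qquad
RL=1-\sum_i\psi_i\wt L_{x_i}^{-1}[L,\psi_i].
\]
The commutators $[L,\psi_i]=L\psi_i-\psi_iL$ contain only derivatives of orders $|\alpha|<2m$,
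$|\beta|<m_j$ and $|\gamma|<k_j$. By Lemmas~\ref{mult} and~\ref{lower}, both sums have norm $o(1)$.
Hence $L$ is invertible over $I$ if $\delta$ is small.

\textbf{(III)} Let $\cT$ be the set of $\tau\in(0,T]$ such that $L$ is invertible over $(0,\tau)$.
It is not empty, by (II) with $t_0=0$. Suppose that $T\notin\cT$, and let $t_0=\sup\cT>0$. Choose
$\tau\in\cT$ and $\tau'\in[t_0,T]\setminus\cT$ so close to $t_0$ that (II) applies to
$I=(\tau,\tau')$.

The restriction from $(0,\tau')$ to $(0,\tau)$ commutes with $L$. By (F1) it is surjective on the
spaces ${}_0\E_\mu$ and on the spaces ${}_0\F_\mu$. By \eqref{conj} and \eqref{shift}, its kernels
consist of the extensions by zero of the functions in $\E(I)$ and in $\F(I)$. So $L$ is bijective
between the kernels and between the quotients. It follows that $\tau'\in\cT$, which is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmstat} and~\ref{thmrel}]
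\textbf{(I)} Let $U=(u,\rho)\in\E_\mu$. Then $LU\in\F_\mu$ and
$U(0)\in X_{u,\mu}\times X_{\rho,\mu}$. Suppose that $\kappa_j>\kappa_*$, which means that
$2m(\mu-1/p)>m_j+1/p$. By (F3), the functions $\tr_\Omega D^\beta u$ with $|\beta|\le m_j$ are
continuous on $\ol J$ with values in $L_p(\Gamma;E)$. By (F2), $\rho$ is continuous with values in
$W^{k_j}_p(\Gamma;F)$ if $j\in\wt\cJ$. Since the coefficients are continuous,
\begin{equation}\label{trace}
(\cB_ju+\cC_j\rho)|_{t=0}=\cB_j(0,\cdot,D)u(0)+\cC_j(0,\cdot,D_\Gamma)\rho(0).
\end{equation}
The data of any solution therefore satisfy \eqref{comp}, with $\rho_1=\partial_t\rho(0)$.

\textbf{(II)} Let $(G,U_0)\in\cD$. We choose $U^*=(u^*,\rho^*)\in\E_\mu$ with $U^*(0)=U_0$. If
$\kappa_0>\kappa_*$, we further choose $\sigma\in\E_{\rho,\mu}$ with
$\partial_t\sigma(0)=\rho_1-\partial_t\rho^*(0)$, and add the function $2\sigma(t)-2\sigma(t/2)$ to
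$\rho^*$. This function belongs to $\E_{\rho,\mu}$, because the dilation is bounded on each
$W^s_{p,\mu}$. It leaves $\rho^*(0)$ unchanged and achieves $\partial_t\rho^*(0)=\rho_1$. All choices
can be made with norms controlled by $|(G,U_0)|_\cD$.

By \eqref{comp}, \eqref{trace} and \eqref{zero} we have $G-LU^*\in{}_0\F_\mu$.
Proposition~\ref{domain} then yields the solution
\[
U=U^*+L^{-1}(G-LU^*),\qquad|U|_{\E_\mu}\lesssim|(G,U_0)|_\cD.
\]

\textbf{(III)} Let $U\in\E_\mu$ be a solution with zero data. If $\kappa_0>\kappa_*$, then
$\partial_t\rho(0)=0$ by (I). Hence $U\in{}_0\E_\mu$ by \eqref{zero}, and $U=0$ by
Proposition~\ref{domain}.

\textbf{(IV)} Finally, let $T\le T_0$ and $(G,U_0)\in\cD^0$. By (F1) we can extend $G$ to an element
of ${}_0\F_\mu$ over $(0,T_0)$, with a bound independent of $T$. This does not affect \eqref{comp}.
We solve the problem on $(0,T_0)$ by (II). By (III), the restriction of this solution to $(0,T)$ is
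the solution for the given data. Since restriction does not increase the norm, the uniform bound
follows.
\end{proof}

\end{document}
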